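\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\tih}{\tilde{\mathfrak h}}
\newcommand{\tn}{\tilde{\mathfrak n}}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\bp}{\boldsymbol\pi}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
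\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\title{Restriction and reduction modulo $p$ for twisted hyper loop algebras in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which finite-dimensional modules for a twisted hyper loop algebra are restrictions of modules for the non-twisted one. If the characteristic differs from the order of the diagram automorphism, all of them are, and restriction is an isomorphism from an explicit subcategory. If the two numbers agree, the restriction theorem of Bianchi and Moura fails in every type, and we list exactly the simple modules and the Weyl modules for which it survives. We also prove their conjecture on the reduction modulo $p$ of Weyl modules, for all affine types and all characteristics.
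\end{abstract}

\section*{Introduction}

Let $\g$ be a complex simple Lie algebra, $\sigma$ a diagram automorphism of order $m$, and $\F$ an algebraically closed field of characteristic $p$. The integral forms of Garland and Mitzman give rise to the hyper loop algebras $U_\F(\tg)$ and $U_\F(\tg^\sigma)$, whose finite-dimensional modules were first studied in \cite{JM} and \cite{BM}. The main theorem of Bianchi and Moura \cite[Theorem 4.1]{BM}, which extends the characteristic zero result of \cite{CFS}, says that the simple modules and the Weyl modules for $U_\F(\tg^\sigma)$ are restrictions of their non-twisted counterparts. It assumes $p\ne m$. For Weyl modules it also assumes \cite[Conjecture 4.10]{BM}, according to which Weyl modules are reductions modulo $p$ of Weyl modules in characteristic zero.

The non-twisted half of that conjecture was later proved by Bianchi, Macedo and Moura \cite{BMM}, except in type $G_2$ for $p=2,3$. Bianchi and Macedo \cite{BMa} compared graded Weyl modules for twisted hyper current algebras with Demazure modules and with non-twisted graded Weyl modules, excluding $p=2$ in type $A_{2n}^{(2)}$. Kato \cite{Kato} used global bases to study integral forms of global Weyl modules in non-twisted types, in a paper which assumes $p\neq2$. We know of no treatment of the restriction problem for loop algebras when $p=m$. Our aim is to settle the conjecture and the restriction problem with no hypothesis on the type or on $p$.

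Section \ref{s:alg} fixes the notation and describes the quotients of the hyperalgebras by congruence ideals. In Section \ref{s:mod} we show that every finite-dimensional module factors through such a quotient. The main results are in Sections \ref{s:weyl} and \ref{s:res}.

In Section \ref{s:weyl} we prove that the global Weyl module, defined over $\Z$ by generators and relations, is free over its endomorphism ring. The conjecture follows in all cases (Theorem \ref{t:free}). The idea of using global bases is Nakajima's, see \cite[Remark 4.11]{BM}, and the deep input comes from Kashiwara \cite{Kas} and Beck--Nakajima \cite{BN}. What we add is that the module given by the integral presentation has no torsion.

Section \ref{s:res} deals with restriction. For $p\ne m$ we show that \emph{every} finite-dimensional $U_\F(\tg^\sigma)$-module is a restriction, and that restriction is an isomorphism of tensor categories once a set of representatives for the evaluation parameters is chosen (Theorem \ref{t:tame}). In characteristic zero this is due to Fourier, Khandai, Kus and Savage \cite{FKKS}. The proof does not use the conjecture. For $p=m$ we classify the simple modules and the Weyl modules which are restrictions (Theorem \ref{t:wild}). In types $A_{2n}^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$ only the trivial one is. We also find what replaces the restriction theorem. The simple modules are tensor products of evaluation modules for a smaller algebraic group. Outside type $A_{2n}^{(2)}$, the Weyl modules are tensor products of translates of twisted Demazure modules. Finally, in every type and characteristic, a twisted Weyl module has the same composition factors as the restriction of a non-twisted one (Corollary \ref{c:all}).

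\section{The algebras}\label{s:alg}

We follow the notation of \cite{BM}, and quote its results by their numbers in the arXiv version. The case $m=1$ is allowed, so that statements about $\tg^\sigma$ include $\tg$. Let $\zeta$ be a primitive $m$-th root of unity. Fix a complete discrete valuation ring $\A$ of characteristic zero with residue field $\F$, containing $\zeta$ and, in type $A_{2n}^{(2)}$, also $\sqrt2$. Its fraction field is $\K$.

\subsection{Integral forms}

Put $\tau=t^m$ and $\h_0=\h^\sigma$, and write $\lambda^\sigma=\lambda|_{\h_0}$ for $\lambda\in\h^*$. Let $\Phi$ be the set of restrictions of the roots of $\g$. Let $I_0$ index the simple roots $\alpha_i$ of $\g_0=\g^\sigma$, and let $o(i)$ be a node of $\g$ lying over $i\in I_0$. Up to roots of unity, the Chevalley basis of $\tg^\sigma$ consists of the elements
\[
x_{\mu,r}=c_\mu\sum_j\zeta^{jr}x_{\sigma^j\alpha}\otimes t^r\quad(\mu=\alpha^\sigma\in\Phi),\qquad
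h_{i,r}=\sum_j\zeta^{jr}h_{\sigma^jo(i)}\otimes t^r\quad(i\in I_0).
\]
The sums run once over the $\sigma$-orbit. We have $c_\mu=\sqrt2$ if $2\mu\in\Phi$, which happens only in type $A_{2n}^{(2)}$, and $c_\mu=1$ otherwise. If the orbit has more than one point, $r\in\Z$ is arbitrary. Otherwise $r\in m\Z$, except that $r$ is odd in type $A_{2n}^{(2)}$. Set $d_i=m$ if $\sigma$ fixes $o(i)$ and $d_i=1$ if not, and
\[
\Lambda_i^{\sigma,\pm}(u)=\exp\Big(-\sum_{k>0}h_{i,\pm kd_i}\,u^k/k\Big).
\]
The ring $U_\Z(\tg^\sigma)$ is generated by the divided powers $x_{\mu,r}^{(k)}$. By \cite{G,Mit}, see \cite[Theorem 1.4]{BM}, it has a PBW basis over $\Z$ built from these, the $\binom{h_{i,0}}k$, and the monomials in the coefficients of the $\Lambda_i^{\sigma,\pm}(u)$.

Let $\fl$ denote either $\tg^\sigma$ or, outside type $A_{2n}^{(2)}$, the current algebra $\g[t]^\sigma$. Put $U_\Z(\fl)=U(\fl)\cap U_\Z(\tg^\sigma)$, and let $\fl_\Z$ be the span of the Chevalley basis of $\fl$. Other subscripts denote base change. Filter $U_\Z(\fl)$ by the usual filtration of $U(\fl)$. Then
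\begin{equation}\label{e:gr}
\gr U_\Z(\fl)=\Gamma(\fl_\Z),
\end{equation}
the divided power algebra, and likewise over $\A$. Indeed, the coefficients of $\Lambda_i^{\sigma,\pm}(u)$ generate a ring of symmetric functions with power sums $p_k=h_{i,\pm kd_i}$. The monomial symmetric functions are a $\Z$-basis of it, with leading terms $\prod_kp_k^{n_k}/n_k!$.

Let $e_i,f_i$ $(i\in\hat I=I_0\cup\{0\})$ be the Chevalley generators of the affine algebra $\hat\g$ attached to $\tg^\sigma$, and $\alpha_i^\vee$ its simple coroots. The $e_i^{(k)}$ and $f_i^{(k)}$ generate $U_\Z(\tg^\sigma)$. To see this, note that $\exp(\ad e_i)\exp(-\ad f_i)\exp(\ad e_i)$ preserves the subring they generate. It also preserves $U_\Z(\tg^\sigma)$, so it permutes the $x_{\mu,r}$ up to sign. Every real root is conjugate to a simple one.

\subsection{Divided powers and restriction}

Let $\fl_\mu$ be the $\h_0$-weight space of weight $\mu$. For $\mu\in\Phi$ it is abelian unless $2\mu\in\Phi$, in which case $[\fl_{\Z,\mu},\fl_{\Z,\mu}]\subseteq4\fl_{\Z,2\mu}$. In both cases, for $z,z'\in\fl_\mu$,
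\begin{equation}\label{e:add}
(z+z')^{(k)}=\sum_{a+b+2c=k}z^{(a)}z'^{(b)}\big(-\tfrac12[z,z']\big)^{(c)}.
\end{equation}
So $z^{(k)}$ is a polynomial in the coordinates of $z$ with coefficients in $U_\Z(\fl)$. Hence $z^{(k)}$ and \eqref{e:add} make sense over $\A$ and $\F$, even if $p=2$.

If $2\mu\notin\Phi$, the summands of $x_{\mu,r}$ commute. If $\mu=\alpha^\sigma$ and $2\mu\in\Phi$, then
\begin{equation}\label{e:heis}
\exp(ux_{\mu,r})=\exp(\sqrt2\,u\,x_\alpha\otimes t^r)\exp(\pm\sqrt2\,u\,x_{\sigma\alpha}\otimes t^r)\exp(\pm u^2x_{\alpha+\sigma\alpha}\otimes t^{2r}).
\end{equation}
Thus $U_\A(\tg^\sigma)\subseteq U_\A(\tg)$ in all cases, and we get a Hopf algebra map $\iota:U_\F(\tg^\sigma)\to U_\F(\tg)$. It is injective except in type $A_{2n}^{(2)}$ with $p=2$ \cite[Proposition 1.13]{BM}. In every case we call the pull-back $M^\sigma$ of a $U_\F(\tg)$-module $M$ along $\iota$ its \emph{restriction}.

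\subsection{Congruence ideals}

For $\varphi\in\A[\tau]$, let $I_\varphi$ be the two-sided ideal of $U_\A(\fl)$ generated by the $z^{(k)}$ with $k>0$, $z\in\varphi\fl_{\A,\mu}$ and $\mu\in\Phi$. Define $I_\varphi\subseteq U_\F(\fl)$ for $\varphi\in\F[\tau]$ in the same way. It is the image of the ideal attached to any lift of $\varphi$. Call $\varphi$ \emph{admissible} if it is monic and $\varphi(0)$ is a unit.

\begin{lem}\label{l:pbw}
Assume $p\ne2$ in type $A_{2n}^{(2)}$, and let $\varphi\in\A[\tau]$ be admissible.
\begin{enumerate}
\item[(a)] The divided powers of the elements of the $\fl_{\A,\mu}$, $\mu\in\Phi$, generate $U_\A(\fl)$.
\item[(b)] The map $U_\A(\fl)/I_\varphi\to U(\fl_\K/\varphi\fl_\K)$ is injective. Its image has associated graded algebra $\Gamma(\fl_\A/\varphi\fl_\A)$.
\item[(c)] Let $(\fl',\varphi')$ be a second such pair with $U_\A(\fl)\subseteq U_\A(\fl')$. If the inclusion induces an isomorphism $\fl_\A/\varphi\fl_\A\cong\fl'_\A/\varphi'\fl'_\A$, it induces an isomorphism $U_\A(\fl)/I_\varphi\cong U_\A(\fl')/I_{\varphi'}$.
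\end{enumerate}
\end{lem}

\begin{proof}
Put $\fa=\varphi\fl_\A$. It is a direct summand of the $\A$-module $\fl_\A$. Its zero weight space is spanned by the elements $y=[e_i,z]$ with $i\in I_0$ and $z\in\fa_{-\alpha_i}$; this is where the assumption on $p$ is used. Write $z_j=(\ad e_i)^{(j)}z$, so that $z_0=z$ and $z_1=y$. The element $(\ad e_i)^{(k)}(z^{(k)})$ lies in $I_\varphi$. It is the coefficient of $u^k$ in $(\sum_ju^jz_j)^{(k)}$, so its symbol in degree $k$ is
\begin{equation}\label{e:sym}
y^{(k)}+\sum z^{(k_0)}y^{(k_1)}z_2^{(k_2)}\cdots,
\end{equation}
where $k_0>0$ and $k_1<k$ in each term of the sum.

Take $\varphi=1$. Induction on $k$ in \eqref{e:sym} shows that the subalgebra generated by the elements in (a) has associated graded algebra $\Gamma(\fl_\A)$. This proves (a).

For general $\varphi$, \eqref{e:sym} shows that the ideal $\gr I_\varphi$ contains $y^{(k)}$ for $k>0$. So it contains the positive divided powers of all elements of $\fa$. These generate the kernel of $\Gamma(\fl_\A)\to\Gamma(\fl_\A/\fa)$. Now take a nonzero class modulo $I_\varphi$ and a representative $x$ of least degree. The symbol of $x$ is not in $\gr I_\varphi$, so it has nonzero image in $\Gamma(\fl_\A/\fa)\subseteq S(\fl_\K/\fa_\K)$. That image is the symbol of the image of $x$ in $U(\fl_\K/\fa_\K)$. This proves (b).

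In (c), both quotients embed in the same enveloping algebra. One contains the other and they have the same associated graded algebra, so they are equal.
\end{proof}

\section{Finite-dimensional modules}\label{s:mod}

\subsection{Highest-$\ell$-weight modules}

Let $P_0^\sigma$ be the lattice with basis $\varpi_i$ dual to the $h_{i,0}$, and $P_0^{\sigma,+}$ its dominant cone. Each $h_{i,0}$ is the coroot of a real root. By the theory of $U_\F(\mathfrak{sl}_2)$, every finite-dimensional $U_\F(\tg^\sigma)$-module is therefore a sum of weight spaces with weights in $P_0^\sigma$.

Let $\cP_\F^{\sigma,+}$ be the monoid of $I_0$-tuples of polynomials with constant term $1$. For $\nu\in P_0^{\sigma,+}$ and $a\in\F^\times$, let $\bp_{\nu,a}$ be the tuple with entries $(1-a^{d_i}u)^{\nu(h_{i,0})}$. Every $\bp\in\cP_\F^{\sigma,+}$ is a product $\prod_j\bp_{\nu_j,a_j}$ with $\nu_j\ne0$. We call the $a_j$ its \emph{parameters}, and put
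\[
\wt\bp=\sum_j\nu_j,\qquad\supp\bp=\{a_j^m\}.
\]
We view $\bp$ as the character of $U_\F(\tih^\sigma)$ which is $\wt\bp$ on $U_\F(\h_0)$ and sends $\Lambda_i^{\sigma,\pm}(u)$ to the $i$-th entry of $\prod_j\bp_{\nu_j,a_j^{\pm1}}$.

For the non-twisted algebra we write $\cP_\F^+$ and $\bo_{\lambda,a}$ instead. Restriction of characters is a surjective homomorphism $\bo\mapsto\bo^\sigma$ from $\cP_\F^+$ to $\cP_\F^{\sigma,+}$. If $\lambda$ is the fundamental weight at the node $\sigma^jo(i)$, then
\begin{equation}\label{e:lw}
(\bo_{\lambda,a})^\sigma=\bp_{\varpi_i,\zeta^ja}.
\end{equation}

The \emph{Weyl module} $W_\F(\bp)$ is generated by a vector $v$ with the relations
\begin{equation}\label{e:rel}
U_\F((\tn^+)^\sigma)^0v=0,\qquad hv=\bp(h)v,\qquad f_i^{(k)}v=0,
\end{equation}
for $h\in U_\F(\tih^\sigma)$, $i\in I_0$ and $k>(\wt\bp)(\alpha_i^\vee)$. The superscript $0$ denotes the augmentation ideal. Every finite-dimensional module of highest $\ell$-weight $\bp$ is a quotient of $W_\F(\bp)$. We denote the simple quotient by $V_\F(\bp)$. These are the modules of \cite[\S3]{BM}, where in type $A_{2n}^{(2)}$ the bound for short roots is to be read as in \cite[Proposition 3.2(b)]{BM}.

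In the non-twisted case we use the following results of \cite{JM}. The modules $W_\F(\bo)$ are finite-dimensional, and the $V_\F(\bo)$ are all the finite-dimensional simple modules. If the $a_j$ are distinct, then $V_\F(\prod_j\bo_{\lambda_j,a_j})$ is the tensor product of the evaluation modules $V_\F(\lambda_j,a_j)$. Restricting $V_\F(\bo)$ shows that $W_\F(\bo^\sigma)\ne0$.

\subsection{Annihilating ideals}

\begin{lem}\label{l:loc}
Every finite-dimensional $U_\F(\tg^\sigma)$-module $M$ is killed by $I_\varphi$ for some admissible $\varphi\in\F[\tau]$.
\end{lem}

\begin{proof}
Let $\fl=\tg^\sigma$ and $\mu\in\Phi$. It suffices to find $\varphi\ne0$ such that $z^{(k)}M=0$ for all $z\in\varphi\fl_{\F,\mu}$ and $k>0$. If $2\mu\in\Phi$, we treat $2\mu$ first, obtaining a polynomial $\varphi_0$. Otherwise put $\varphi_0=1$. On $Z_0=\varphi_0\fl_{\F,\mu}$ the terms of \eqref{e:add} with $c>0$ act as zero on $M$. Define
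\[
Z_k=\{z\in Z_{k-1}:z^{(k)}M=0\}.
\]
Suppose $Z_{k-1}$ is a subspace. The map $z\mapsto z^{(k)}|_M$ on $Z_{k-1}$ is additive by \eqref{e:add}, and homogeneous of degree $k$. If it is nonzero, then $c\mapsto c^k$ is an automorphism of $\F$ and the map is semilinear. So $Z_k$ is a subspace of finite codimension in $Z_{k-1}$. As $M$ has finitely many weights, the chain stabilizes, at $Z$ say.

The operator $n_r=\exp(x_{\mu,r})\exp(-x_{-\mu,-r})\exp(x_{\mu,r})$ is defined and invertible on $M$. Conjugation by $n_{r+m}n_r^{-1}$ implements the automorphism given by the torus element $\mu^\vee(\tau)$, which multiplies $\fl_\mu$ by $\tau^2$. Hence $\tau^{\pm2}Z=Z$. A nonzero polynomial in $\tau^2$ kills the finite-dimensional space $\fl_{\F,\mu}/Z$, and we take it as $\varphi$.
\end{proof}

\begin{lem}\label{l:sep}
Let $M_1,\dots,M_r$ be finite-dimensional modules killed by $I_{\varphi_1},\dots,I_{\varphi_r}$ respectively, with the $\varphi_j$ pairwise coprime. The image of $U_\F(\tg^\sigma)$ in $\End(\bigotimes_jM_j)$ is the tensor product of its images in the $\End M_j$.
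\end{lem}

\begin{proof}
Choose $g\in\F[\tau]$ congruent to $1$ modulo $\varphi_j$ and to $0$ modulo the other polynomials. Let $z$ have weight $\mu\in\Phi$ and let $k>0$. By \eqref{e:add}, $(gz)^{(k)}$ acts as $z^{(k)}$ on $M_j$ and as zero on the other modules. So on the tensor product it acts as $z^{(k)}$ on the $j$-th factor alone.
\end{proof}

For $S\subseteq\F^\times$, let $\cP_S^+$ be the set of $\bo\in\cP_\F^+$ with parameters in $S$. Let $\cC_S$ be the category of finite-dimensional $U_\F(\tg)$-modules whose composition factors are of the form $V_\F(\bo)$ with $\bo\in\cP_S^+$.

\begin{lem}\label{l:supp}
A finite-dimensional $U_\F(\tg)$-module $M$ lies in $\cC_S$ if and only if $I_\psi M=0$ for some monic $\psi\in\F[t]$ with all roots in $S$. If $\bo\in\cP_S^+$, then $W_\F(\bo)\in\cC_S$.
\end{lem}

\begin{proof}
If $I_\psi$ kills a tensor product of nontrivial evaluation modules at distinct points, then $\psi$ vanishes at these points. This gives the ``if'' part.

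Now let $M$ be either an object of $\cC_S$ or $W_\F(\bo)$ with $\bo\in\cP_S^+$. By Lemma \ref{l:loc}, $I_{\psi\psi'}M=0$, where $\psi$ has all roots in $S$ and $\psi'$ has none. We may assume that $\psi$ vanishes at the parameters of the composition factors of $M$ in the first case, and at those of $\bo$ in the second. Lift $\psi,\psi'$ to $\A$, and choose $e\in\A[t]$ congruent to $0$ modulo $\psi$ and to $1$ modulo $\psi'$. Then $x\mapsto x\otimes e$ is a Lie algebra map $\g_\K\to\tg_\K/\psi\psi'\tg_\K$. By Lemma \ref{l:pbw}(b) it gives a second action of $U_\F(\g)$ on $M$, whose weights we call $e$-weights. The operator $(x_\alpha\otimes g)^{(k)}$ shifts $e$-weights by $k\alpha$ if $\psi\mid g$, and preserves them if $\psi'\mid g$. So $I_\psi M=0$ as soon as all $e$-weights vanish.

In the first case they vanish because the second action is trivial on each composition factor. In the second case $v$ spans its weight space, so it has an $e$-weight. This is $0$, as one sees in $V_\F(\bo)$. The module $M$ is spanned by the vectors obtained from $v$ by products of operators of the two kinds above with $\alpha<0$. So all $e$-weights are $\le0$, and they vanish by Weyl group invariance.
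\end{proof}

\section{Weyl modules and reduction modulo $p$}\label{s:weyl}

\subsection{The global Weyl module over $\Z$}

Fix $\nu=\sum_i\nu_i\varpi_i\in P_0^{\sigma,+}$. Let $X(\nu)$ be the $U_\Z(\tg^\sigma)$-module defined by the relations \eqref{e:rel}, with the middle one replaced by $hv=\nu(h)v$ for $h\in U_\Z(\h_0)$. It is graded by weight and by degree in $t$.

For $i\in I_0$, every vector of $X(\nu)$ is killed by $e_i^{(k)}$ and $f_i^{(k)}$ for large $k$. Indeed this holds for $v$, and $\ad e_i$, $\ad f_i$ are locally nilpotent. Hence the set of weights of $X(\nu)$ is invariant under the Weyl group of $\g_0$. All weights are $\le\nu$, so
\begin{equation}\label{e:norm}
|\mu|\le|\nu|\quad\text{for every weight $\mu$ of $X(\nu)$.}
\end{equation}
Every vector of weight $\nu$ satisfies the defining relations of $v$. Therefore $R_\nu=\End X(\nu)$ is identified with the weight space $X(\nu)_\nu$, and is a quotient ring of $U_\Z(\tih^\sigma)$.

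\begin{thm}\label{t:free}
Let the type and the characteristic be arbitrary.
\begin{enumerate}
\item[(a)] $R_\nu\cong\bigotimes_{i\in I_0}\Z[z_1^{\pm1},\dots,z_{\nu_i}^{\pm1}]^{S_{\nu_i}}$, and $X(\nu)$ is a free $R_\nu$-module with a finite basis of weight vectors. The character $\chi_\nu$ of this basis satisfies $\chi_\nu=\prod_i\chi_{\varpi_i}^{\nu_i}$.
\item[(b)] $W_\F(\bp)$ has character $\chi_{\wt\bp}$ for all $\bp\in\cP_\F^{\sigma,+}$. The $V_\F(\bp)$ are all the finite-dimensional simple modules.
\item[(c)] Let $\tilde\bp\in\cP_\K^{\sigma,+}$ have parameters in $\A^\times$ and reduction $\bp$. Then $L=U_\A(\tg^\sigma)v$ is a lattice in $W_\K(\tilde\bp)$, and $\F\otimes_\A L\cong W_\F(\bp)$.
\end{enumerate}
\end{thm}

Parts (b) and (c) contain \cite[Conjecture 4.10]{BM}, both twisted and non-twisted.

\subsection{Global bases}

Let $\dot U$ be Lusztig's form of the modified quantum group of $\hat\g$ over $\cA=\Z[q_s^{\pm1}]$, with idempotents $1_\mu$. It has an $\cA$-basis $\{G(b)\}$ indexed by a crystal $B=\bigsqcup_\mu B_\mu$, where $B_\mu$ indexes a basis of $\dot U1_\mu$. The $i$-string through $c\in B$ has length $l_i(c)=\varepsilon_i(c)+\varphi_i(c)$, and $S_i$ denotes the reflection of that string. An element $c$ is \emph{extremal} if every $S_{i_1}\cdots S_{i_r}c$ lies at an end of its $i$-string for every $i\in\hat I$. We use the following results.

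\begin{enumerate}
\item[(G1)] The anti-involution $*$ which fixes the $e_i,f_i$ and sends $1_\mu$ to $1_{-\mu}$ permutes the basis: $G(b)^*=G(b^*)$. If $b\in B_\mu$, then $b^*$ has weight $-\mu$ \cite[Theorem 4.3.2]{Kas}.
\item[(G2)] Let $\Lambda,\Lambda'$ be dominant with $\Lambda-\Lambda'=\mu$. The kernel of the natural map $\dot U1_\mu\to V(\Lambda)\otimes V(-\Lambda')$ is generated over $\dot U$ by the $f_i^{(k)}1_\mu$ with $k>\Lambda(\alpha_i^\vee)$ and the $e_i^{(k)}1_\mu$ with $k>\Lambda'(\alpha_i^\vee)$. It contains $G(b)$, for $b\in B_\mu$, unless $\varepsilon_i(b^*)\le\Lambda(\alpha_i^\vee)$ for all $i$. See \cite[\S\S23.3, 25.2]{Lus} and \cite[\S\S2--4]{Kas}.
\item[(G3)] If $c$ is at the top of an $i$-string of length $n$, then $f_i^{(n)}G(c)-G(S_ic)$ is an $\cA$-linear combination of elements $G(c')$ with $l_i(c')>n$. The same holds with $e_i^{(n)}$ if $c$ is at the bottom. See \cite[\S\S6, 8.2]{Kas}, and compare \cite[\S27.1]{Lus}.
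\item[(G4)] The $G(b)$ with $b\in B_\nu$ and $b^*$ not extremal span a left ideal. The quotient of $\dot U1_\nu$ by it is the $\cA$-form $V_\cA(\nu)$ of the extremal weight module \cite[Proposition 8.2.2]{Kas}.
\item[(G5)] Regard $\nu$ as a weight of level zero, and let $R'_\nu$ be the ring of symmetric Laurent polynomials in Theorem \ref{t:free}(a). Then $R'_\nu$ acts on $V_\cA(\nu)$, commuting with the $e_i,f_i$ and preserving weights modulo $\delta$. The module $V_\cA(\nu)$ is free over $\cA\otimes R'_\nu$ with a finite basis of weight vectors. Modulo $\delta$, their weights are those of $\bigotimes_iW(\varpi_i)^{\otimes\nu_i}$, where the $W(\varpi_i)$ are the level zero fundamental modules. In particular they are $\le\nu$, and $\nu$ occurs once. See \cite[Theorem 4.16 and \S5]{BN} and the summary in \cite{Nak}.
\end{enumerate}

The next lemma adapts the argument of \cite[\S8.2]{Kas} to modules which may have torsion.

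\begin{lem}\label{l:ext}
Let $M$ be a $\dot U$-module which is the sum of its weight spaces, and whose weights have level zero and norm at most $r$. If $|\mu|=r$, $b\in B_\mu$ and $G(b)M\ne0$, then $b^*$ is extremal.
\end{lem}

\begin{proof}
Let $E$ be the set of all $b^*$ with $b\in B_\mu$ for some $\mu$ of norm $r$ and $G(b)M\ne0$. Fix such $b$ and $\mu$, and put $\mu_i^\pm=\max(\pm\mu(\alpha_i^\vee),0)$. The bound on norms shows that $f_i^{(k)}M_\mu=0$ for $k>\mu_i^+$, and $e_i^{(k)}M_\mu=0$ for $k>\mu_i^-$. Apply (G2) with $\Lambda(\alpha_i^\vee)=\mu_i^+$. It gives $\varepsilon_i(b^*)\le\mu_i^+$ for all $i$. Since $b^*$ has weight $-\mu$, this says that $b^*$ is at an end of its $i$-string, and $l_i(b^*)=|\mu(\alpha_i^\vee)|$.

It remains to show that $S_iE\subseteq E$. Define $b_1\in B_{s_i\mu}$ by $b_1^*=S_ib^*$. Suppose $n=\mu(\alpha_i^\vee)\ge0$; the other case is symmetric. Then $b_1^*$ is at the top of an $i$-string of length $n$. Applying $*$ to (G3) gives
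\[
G(b_1)f_i^{(n)}=G(b)+\sum_{b'}a_{b'}G(b'),\qquad b'\in B_\mu,\quad l_i(b'^*)>n,\quad a_{b'}\in\cA.
\]
By the first paragraph, every $G(b')$ in the sum kills $M$. Hence $G(b_1)M\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:free}}

Put $V_\Z=\Z\otimes_\cA V_\cA(\nu)$, where $q_s\mapsto1$. By (G4), it is a lattice in a $\hat\g$-module of level zero, stable under the $e_i^{(k)}$ and $f_i^{(k)}$. So it is a $U_\Z(\tg^\sigma)$-module, generated by the image of $1_\nu$. By (G5), this generator satisfies the relations of $X(\nu)$. We obtain a surjection $X(\nu)\to V_\Z$.

Conversely, $\Z\otimes_\cA\dot U1_\mu$ is the lattice generated by divided powers in the modified enveloping algebra of $\hat\g$ \cite[\S33.1]{Lus}. The module $U_\Z(\tg^\sigma)\otimes_{U_\Z(\h_0)}\Z_\mu$ has no torsion, by the PBW basis. So every relation in this lattice holds on the vectors of weight $\mu$ in $X(\nu)$. Thus $X(\nu)$, with its double grading, is a $\dot U$-module. By \eqref{e:norm}, Lemma \ref{l:ext} and (G4), the map $\dot U1_\nu\to X(\nu)$, $x\mapsto xv$, factors through $V_\Z$. Hence $X(\nu)\cong V_\Z$.

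By (G5), we now have a ring map $R'_\nu\to R_\nu$ which makes $R_\nu=X(\nu)_\nu$ free of rank one over $R'_\nu$. Such a map is an isomorphism. This proves (a).

Let $\wt\bp=\nu$. By definition, $W_\F(\bp)=X(\nu)\otimes_{U_\Z(\tih^\sigma)}\F_{\bp}$. It is nonzero, so $\bp$ factors through $R_\nu$ and
\[
W_\F(\bp)=X(\nu)\otimes_{R_\nu}\F.
\]
This gives the character. Likewise $\tilde\bp$ is a homomorphism $R_\nu\to\K$, and it takes values in $\A$. The module $X(\nu)\otimes_{R_\nu}\A$ is free over $\A$ and generated by $v$. Its base changes to $\K$ and $\F$ are $W_\K(\tilde\bp)$ and $W_\F(\bp)$. This proves (c).

The last assertion of (b) is \cite[Theorem 3.5]{BM}, except in type $A_{2n}^{(2)}$ with $p=2$. The following argument reduces it to characteristic zero. A finite-dimensional simple module is generated by a highest-$\ell$-weight vector, whose $\ell$-weight is a homomorphism $R_\nu\to\F$ for some $\nu$. By (a), this lifts to $R_\nu\to\A$. Over $\overline\K$ the lift is given by a tuple of polynomials. The images of $\Lambda_i^{\sigma,+}(u)$ and $\Lambda_i^{\sigma,-}(u)$ both lie in $\A[u]$, and their leading coefficients are inverse to each other. So the parameters are units, and the original $\ell$-weight lies in $\cP_\F^{\sigma,+}$.\qed

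\section{Restriction from the non-twisted algebra}\label{s:res}

\subsection{Statement of the main theorems}

Let $\cC^\sigma$ be the category of all finite-dimensional $U_\F(\tg^\sigma)$-modules.

\begin{thm}\label{t:tame}
Suppose $p\ne m$, and let $S\subseteq\F^\times$ contain exactly one $m$-th root of each element of $\F^\times$. Then restriction is an isomorphism of tensor categories $\cC_S\to\cC^\sigma$. The map $\bo\mapsto\bo^\sigma$ is a bijection $\cP_S^+\to\cP_\F^{\sigma,+}$, and for $\bo\in\cP_S^+$ we have
\[
V_\F(\bo)^\sigma\cong V_\F(\bo^\sigma),\qquad W_\F(\bo)^\sigma\cong W_\F(\bo^\sigma).
\]
\end{thm}

Now suppose $p=m$, so that $\zeta=1$ in $\F$. Let $G$ be the simply connected group with hyperalgebra $U_\F(\g)$, and $x_\alpha(c)$ its root subgroups. Let $H\subseteq G$ be generated by the subgroups
\[
y_\mu(c)=\prod_{\alpha^\sigma=\mu}x_\alpha(c),\qquad\mu\in\Phi,\quad2\mu\notin\Phi.
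\]
In type $A_{2n}^{(2)}$ this is $Sp_{2n}\subseteq SL_{2n}\subseteq SL_{2n+1}$, and in the other types it is $G^\sigma$. It is simply connected, with fundamental weights $\varpi_i$. We number nodes as in Bourbaki and define a set $\cD$ of dominant weights of $H$ by the following table.
\[
\begin{array}{c|c|c|l}
\text{type}&p&H&\cD\\\hline
A_{2n-1}^{(2)},\ n\ge2&2&C_n&0,\ \varpi_1\\
D_{n+1}^{(2)},\ n\ge3&2&B_n&0,\ \text{and }\varpi_n+\sum_{j\in J}\varpi_j\text{ for }J\subseteq\{j<n:j\equiv n\bmod2\}\\
A_{2n}^{(2)},\ n\ge1&2&C_n&0\\
E_6^{(2)}&2&F_4&0\\
D_4^{(3)}&3&G_2&0
\end{array}
\]
Every dominant weight is uniquely $\sum_kp^k\nu^{(k)}$ with $p$-restricted $\nu^{(k)}$, which we call its \emph{digits}. Let $L_G(\lambda)$ and $L_H(\nu)$ denote the simple modules.

Let $y_\mu^{(k)}$ be the coefficient of $c^k$ in $y_\mu(c)$. These elements generate the hyperalgebra $U_\F(H)$. For $a\in\F^\times$, the map $\ev_a\circ\iota$ sends $x_{\mu,r}^{(k)}$ to $a^{rk}y_\mu^{(k)}$ if $2\mu\notin\Phi$. If $2\mu\in\Phi$, then by \eqref{e:heis} it sends $x_{\mu,r}^{(k)}$ to $a^{rk}y_{2\mu}^{(k/2)}$ for even $k$, and to $0$ for odd $k$. So
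\begin{equation}\label{e:im}
\ev_a\circ\iota\ \text{ maps }U_\F(\tg^\sigma)\text{ onto }U_\F(H).
\end{equation}
Let $L_H(\nu,a)$ be the pull-back of $L_H(\nu)$ by this map. Outside type $A_{2n}^{(2)}$, let $D_\F(\nu,a)$ be the translate by $t\mapsto t+a$ of the level one twisted Demazure module of highest weight $\nu$. It is constructed in Section \ref{ss:wildW}.

\begin{thm}\label{t:wild}
Suppose $p=m$. Write $\bp\in\cP_\F^{\sigma,+}$, uniquely, as $\prod_j\bp_{\nu_j,a_j}$ with distinct $a_j$ and $\nu_j\ne0$.
\begin{enumerate}
\item[(a)] $V_\F(\bp)\cong\bigotimes_jL_H(\nu_j,a_j)$.
\item[(b)] $V_\F(\bp)$ is the restriction of a $U_\F(\tg)$-module if and only if all digits of all the $\nu_j$ lie in $\cD$.
\item[(c)] Outside type $A_{2n}^{(2)}$, $W_\F(\bp)\cong\bigotimes_jD_\F(\nu_j,a_j)$.
\item[(d)] $W_\F(\bp)$ is the restriction of a $U_\F(\tg)$-module if and only if $\bp=1$, or the type is $A_{2n-1}^{(2)}$ and every $\nu_j$ is $\varpi_1$, or the type is $D_{n+1}^{(2)}$ and every $\nu_j$ is $\varpi_n$.
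\end{enumerate}
\end{thm}

In particular, the hypothesis $p\ne m$ of \cite[Theorem 4.1]{BM} is necessary in every twisted type, both for simple modules and for Weyl modules. The following statements need no hypothesis.

\begin{cor}\label{c:all}
Let the type and the characteristic be arbitrary.
\begin{enumerate}
\item[(a)] For all $\bo\in\cP_\F^+$, the modules $W_\F(\bo)^\sigma$ and $W_\F(\bo^\sigma)$ have the same composition factors, with multiplicities.
\item[(b)] If $\supp\bp\cap\supp\bp'=\emptyset$, then $W_\F(\bp\bp')\cong W_\F(\bp)\otimes W_\F(\bp')$.
\end{enumerate}
\end{cor}

\begin{rem}
That twisted loop groups degenerate to exotic and non-reduced pseudo-reductive groups when $p=m$ goes back to Tits and was developed by Louren\c co \cite{Lo}. Theorem \ref{t:wild}(a) is a hyperalgebra counterpart of this, and the appearance of $Sp_{2n}$ should be compared with \cite{BRSS}. For $m=1$, Corollary \ref{c:all}(b) is in \cite{BMM}, apart from type $G_2$ with $p=2,3$. We do not have a Demazure model for the Weyl modules of type $A_{2n}^{(2)}$ with $p=2$.
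\end{rem}

\subsection{Proof of Theorem \ref{t:tame} and Corollary \ref{c:all}}

Let $a_1,\dots,a_N\in\A^\times$ have residues in $S$, with repetitions allowed. Put
\[
\psi=\prod_j(t-a_j),\qquad\varphi=\prod_j(\tau-a_j^m).
\]
Up to a unit, $\varphi$ is the product of the polynomials $\psi(\zeta^\epsilon t)$, $0\le\epsilon<m$. These are pairwise comaximal in $\A[t]$, because $a_j-\zeta^\epsilon a_k$ is a unit for $0<\epsilon<m$. So $\tg_\A/\varphi\tg_\A$ is a direct sum of $m$ ideals, permuted cyclically by the automorphism defining $\tg^\sigma$. One of them is $\tg_\A/\psi\tg_\A$. As $m$ is a unit, $\tg_\A^\sigma$ is the set of fixed points of $\tg_\A$, and taking fixed points is exact. Therefore $\tg_\A^\sigma/\varphi\tg_\A^\sigma\cong\tg_\A/\psi\tg_\A$. By Lemma \ref{l:pbw}(c), $\iota$ induces an isomorphism
\begin{equation}\label{e:iso}
U_\F(\tg^\sigma)/I_{\bar\varphi}\cong U_\F(\tg)/I_{\bar\psi},
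\end{equation}
where bars denote reduction to $\F$.

The correspondence $\bar\psi\mapsto\bar\varphi$ is a bijection from the monic polynomials with roots in $S$ to the admissible polynomials, and it respects divisibility. By Lemmas \ref{l:loc} and \ref{l:supp}, $\cC^\sigma$ and $\cC_S$ are the directed unions of the categories of finite-dimensional modules over the two sides of \eqref{e:iso}. So restriction is an isomorphism of categories. It respects tensor products because $\iota$ is a Hopf map. The bijection on $\ell$-weights follows from \eqref{e:lw}, and the statement about simple modules is then clear.

Let $\bo\in\cP_S^+$. By Lemma \ref{l:supp} and \eqref{e:iso}, $W_\F(\bo)^\sigma$ is generated by $v$, so it is a quotient of $W_\F(\bo^\sigma)$. Conversely, $W_\F(\bo^\sigma)=M^\sigma$ for some $M\in\cC_S$. The generator of $M^\sigma$ spans the highest $\h_0$-weight space. Hence it is an eigenvector for $U_\F(\tih)$ and is killed by $U_\F(\tn^+)^0$. Its $\ell$-weight lies in $\cP_S^+$ and restricts to $\bo^\sigma$, so it is $\bo$. Thus $M$ is a quotient of $W_\F(\bo)$. This proves Theorem \ref{t:tame}.\qed

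\begin{proof}[Proof of Corollary \ref{c:all}]
Lift $\bo$ to $\tilde\bo$ with parameters $\tilde a_j\in\A^\times$, chosen so that distinct parameters have distinct $m$-th powers. Theorem \ref{t:tame} over $\overline\K$ shows that the natural map $W_\K(\tilde\bo^\sigma)\to W_\K(\tilde\bo)^\sigma$ is an isomorphism. By Theorem \ref{t:free}(c), the two modules in (a) are reductions of two lattices in this module. So they have the same composition factors, by the Brauer--Nesbitt argument.

Lemma \ref{l:supp} over $\overline\K$ shows that $W_\K(\tilde\bo)$ is killed by $\varphi\tg_\K$, where $\varphi=\prod_j(\tau-\tilde a_j^m)^N$ and $N$ is large. Hence $W_\F(\bo^\sigma)$ is killed by $I_{\bar\varphi}$, and the roots of $\bar\varphi$ lie in $\supp\bo^\sigma$. In the situation of (b), Lemma \ref{l:sep} now shows that $v\otimes v'$ generates $W_\F(\bp)\otimes W_\F(\bp')$. So this module is a quotient of $W_\F(\bp\bp')$. The dimensions agree by Theorem \ref{t:free}.
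\end{proof}

\subsection{Simple $G$-modules which stay simple for $H$}

From now on $p=m$. The next proposition belongs to the classification of irreducible triples of Seitz \cite{Sei} and Testerman \cite{Tes}. The family in type $D_{n+1}$ was completed by Cavallin and Testerman \cite{CT}. We include a direct proof of the cases we need.

\begin{prop}\label{p:irr}
If $L_G(\lambda)$ is simple for $H$, then all digits of $\lambda^\sigma$ lie in $\cD$. Conversely, if all digits of $\nu$ lie in $\cD$, then $L_H(\nu)$ is the restriction of a simple $G$-module.
\end{prop}

\begin{proof}
By Steinberg's tensor product theorem for $G$ and for $H$, it suffices to treat a nonzero restricted weight $\lambda=\sum\lambda_i\omega_i$, provided that $\lambda^\sigma$ turns out to be restricted. Let $V=L_G(\lambda)$, with highest vector $v$. We use two remarks.

First, $V$ is simple for $H$ if and only if $V=U_\F(H)v$. Indeed, $U_\F(H)$ is stable under the Chevalley anti-involution. So if $V=U_\F(H)v$, a proper $H$-submodule is orthogonal to $V$ under the contravariant form, and is zero.

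Second, let $J$ be a $\sigma$-stable set of nodes, and let $V_J$ be the sum of the $V_{\lambda-\eta}$ with $\eta$ supported on $J$. It is simple for the Levi subgroup of $G$ attached to $J$ \cite[II.2.11]{Jan}. If $V$ is simple for $H$, then $V_J$ is simple for the corresponding Levi subgroup of $H$, for the same reason.

\emph{Type $A_{2n}^{(2)}$.} Here $H$ centralizes a noncentral torus of $G$. That torus cannot act on $V$ by scalars, so $V$ is not simple for $H$.

In the other types, take for $J$ an orbit of nodes. The second weight of a tensor product of two or more nontrivial restricted simple $SL_2$-modules has multiplicity at least two. So we may assume that at most one $\lambda_i$ in each orbit is nonzero. Then $\lambda^\sigma$ is restricted.

\emph{Type $A_{2n-1}^{(2)}$.} Let $i\le n$ be maximal such that $\lambda_i$ or $\lambda_{2n-i}$ is nonzero. Applying $\sigma$, we may assume $\lambda_i=1$. If $i=1$, then $V$ is the natural module, which is simple for $H$. If $i>1$, taking $J=\{i-1,\dots,2n-i+1\}$ reduces us to $i=2$. Then $\lambda$ is $\omega_2$, $\omega_1+\omega_2$ or $\omega_2+\omega_{2n-1}$, and $V$ is reducible for $H$ in each case.
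\begin{itemize}
\item The exterior square has a trivial quotient for $H$.
\item $L_G(\omega_1+\omega_2)$ is a Weyl module for $G$, since $p\ne3$. It is larger than the corresponding Weyl module for $H$, because in characteristic zero its restriction also contains the natural module.
\item For $n=2$ the third weight is $\sigma$-conjugate to the second. For $n>2$ and $J=\{1,2,2n-2,2n-1\}$, $V_J$ is the tensor product of the natural $SL_3$-module and its dual.
\end{itemize}

\emph{Type $D_{n+1}^{(2)}$.} If $\lambda_n=\lambda_{n+1}=0$, then some $V_J$ is the natural module of dimension $2r+2$ for a pair $B_r\subseteq D_{r+1}$. This is reducible for $B_r$. So assume $\lambda_n=1$ and $\lambda_{n+1}=0$.

Grade $V$ by the total number of $\alpha_n$ and $\alpha_{n+1}$ subtracted from $\lambda$. Then $V_0$ is simple for $SL_n\subseteq H$. For $j\le n$, let $a_j^\pm$ and $b_j^\pm$ be the root vectors for $\pm(\varepsilon_j-\varepsilon_{n+1})$ and $\pm(\varepsilon_j+\varepsilon_{n+1})$. Define $a,b:V_0^n\to V_1$ by $a(w)=\sum_ja_j^-w_j$ and $b(w)=\sum_jb_j^-w_j$. Then $V_1=\operatorname{im}a\oplus\operatorname{im}b$, and the degree one part of $V'=U_\F(H)v$ is $\operatorname{im}(a+b)$.

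If $V_1\subseteq V'$, then $\operatorname{Lie}(G)v\subseteq V'$. As $\operatorname{Lie}(G)$ is stable under $H$, it follows that $V'$ is stable under $\operatorname{Lie}(G)$. Then $V'=V$ by Curtis's theorem \cite[II.3.15]{Jan}. So $V$ is simple for $H$ if and only if $\operatorname{im}(a+b)=V_1$, that is, if and only if $\ker a+\ker b=V_0^n$.

A vector of $V_1$ is zero exactly when all $a_i^+$ and $b_i^+$ kill it. Hence $\ker a=\ker A$ and $\ker b=\ker B$, where
\[
A=([a_i^+,a_j^-])_{i,j},\qquad B=([b_i^+,b_j^-])_{i,j}
\]
are matrices of operators on $V_0$. Since $p=2$, their off-diagonal entries agree, and are the root vectors $E_{ij}$ for $\varepsilon_i-\varepsilon_j$. Their diagonal entries differ by $h_n-h_{n+1}$, which acts on $V_0$ as $1$. So $A=B+1$, and the condition becomes $Q=0$, where $Q=B^2+B$.

Identify $V_0^n$ with $N\otimes V_0$, where $N$ is the span of the $b_j^-$. Then $Q$ commutes with $SL_n$, so it defines an $SL_n$-map $V_0\to\End(N)\otimes V_0$. A nonzero highest weight vector of $\End(N)\otimes V_0$ has a nonzero component in $\End(N)\otimes v$. Hence $Q=0$ if and only if $Q_{ii}v=0$ for all $i$. The eigenvalue of $B_{ii}$ on $v$ lies in $\F_2$, so
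\[
Q_{ii}v=\sum_{k=i+1}^nE_{ik}E_{ki}v=\sum_{j=i}^{n-1}(n-j)\lambda_j\,v.
\]
These all vanish if and only if $(n-j)\lambda_j$ is even for every $j<n$. This is the condition $\lambda^\sigma\in\cD$.

\emph{Type $E_6^{(2)}$.} Suppose $V$ is simple for $H$. The Levi subgroup of type $A_5$ gives $\lambda_3=\lambda_4=\lambda_5=0$, and the one of type $D_4$ then gives $\lambda_2=0$. So $\lambda$ is $\omega_1$ or $\omega_6$. But then $\dim V=27$, while the Weyl module for $H$ has dimension $26$.

\emph{Type $D_4^{(3)}$.} We may assume $\lambda_3=\lambda_4=0$. Suppose $\lambda_2\ne0$. For $j=1,3,4$ the vector $x_j^-x_2^-v$ is nonzero, because $x_j^+$ and $x_2^+$ send it to $(\lambda_j+1)x_2^-v$ and $\lambda_2x_j^-v$, which are not both zero. These three independent vectors have $H$-weight $\lambda^\sigma$ minus the sum of the two simple roots of $H$. That weight has multiplicity at most two in $U_\F(H)v$, so $V$ is reducible. If $\lambda$ is $\omega_1$ or $2\omega_1$, then $V$ has at least $8$ or $32$ weights, respectively. The corresponding Weyl modules for $H$ have dimensions $7$ and $27$.
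\end{proof}

\subsection{Proof of Theorem \ref{t:wild} for simple modules}

By \eqref{e:im}, $L_H(\nu,a)$ is simple. It is killed by $I_{\tau-a^m}$. If $\lambda^\sigma=\nu$, it is a quotient of the submodule of $V_\F(\lambda,a)^\sigma$ generated by the highest vector. So its highest $\ell$-weight is $\bp_{\nu,a}$, by \eqref{e:lw}. Since $p=m$, distinct $a_j$ have distinct $m$-th powers. By Lemma \ref{l:sep}, $\bigotimes_jL_H(\nu_j,a_j)$ is simple. This proves (a).

If $V_\F(\bp)\cong M^\sigma$, then $M$ is simple, so $M$ is a tensor product of evaluation modules at distinct points. Comparing highest $\ell$-weights gives $M=\bigotimes_jV_\F(\lambda_j,a_j)$ with $\lambda_j^\sigma=\nu_j$. By (a) and \eqref{e:im}, the restriction of such a tensor product is simple if and only if each $L_G(\lambda_j)$ is simple for $H$. Now (b) follows from Proposition \ref{p:irr}.\qed

\subsection{Proof of Theorem \ref{t:wild} for Weyl modules}\label{ss:wildW}

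For part (c) we exclude type $A_{2n}^{(2)}$. Let $v$ be an extremal vector with $\h_0$-weight $\nu$ in an integrable highest weight $\hat\g$-module of level one. The Demazure module $D(\nu)=U(\g[t]^\sigma)v$ is finite-dimensional and graded. Its weights are $\le\nu$, and $\nu$ has multiplicity one. By Fourier and Kus \cite{FK}, its dimension equals that of the Weyl modules $W_{\mathbb C}(\bp)$ with $\wt\bp=\nu$. Put
\[
D_\F(\nu)=\F\otimes_\Z U_\Z(\g[t]^\sigma)v.
\]

The map $\iota$ embeds $U_\F(\g[t]^\sigma)$ in $U_\F(\g[t])$. By Lemma \ref{l:pbw}(a), and since $\zeta=1$ in $\F$, the image is generated by the coefficients of the series
\[
\prod_{\alpha^\sigma=\mu}\exp(u\,x_\alpha\otimes g),\qquad g\in\F[t]\text{ for short }\mu,\quad g\in\F[t^p]\text{ for long }\mu.
\]
The substitution $t\mapsto t+a$ preserves $\F[t^p]$. So it induces an automorphism of $U_\F(\g[t]^\sigma)$, which takes $I_{(\tau-a^m)^N}$ to $I_{\tau^N}$. The latter ideal kills the graded module $D_\F(\nu)$ for large $N$. Hence the pull-back of $D_\F(\nu)$ is a module for
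\[
U_\F(\g[t]^\sigma)/I_{(\tau-a^m)^N}\cong U_\F(\tg^\sigma)/I_{(\tau-a^m)^N}.
\]
The isomorphism is Lemma \ref{l:pbw}(c), as $\tau$ is invertible modulo a lift of $(\tau-a^m)^N$. We define $D_\F(\nu,a)$ to be this $U_\F(\tg^\sigma)$-module.

It is generated by $v$, which spans its highest weight space. The quotient of $D_\F(\nu)$ by its part of positive degree factors through evaluation at $0$. So the corresponding quotient of $D_\F(\nu,a)$ factors through $\ev_a\circ\iota$, and $v$ has $\ell$-weight $\bp_{\nu,a}$. Thus $D_\F(\nu,a)$ is a quotient of $W_\F(\bp_{\nu,a})$. The dimensions agree by Theorem \ref{t:free}(b), so
\begin{equation}\label{e:dem}
W_\F(\bp_{\nu,a})\cong D_\F(\nu,a).
\end{equation}
Together with Corollary \ref{c:all}(b), this proves (c).

We turn to (d), where all types are allowed. Suppose $W_\F(\bp)\cong M^\sigma$. As in the proof of Theorem \ref{t:tame}, $M$ is a quotient of $W_\F(\bo)$ for some $\bo$ with $\bo^\sigma=\bp$. Necessarily $\bo=\prod_j\bo_{\lambda_j,a_j}$ with $\lambda_j^\sigma=\nu_j$. By Corollary \ref{c:all}(a), and by (b) of that corollary for the non-twisted algebra,
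\[
M=W_\F(\bo)=\bigotimes_jW_\F(\bo_{\lambda_j,a_j}).
\]
The highest vector generates $M$ over $U_\F(\tg^\sigma)$, so the same is true of each factor. Fix a factor and drop the index $j$. Comparing dimensions again, we get
\begin{equation}\label{e:one}
W_\F(\bo_{\lambda,a})^\sigma\cong W_\F(\bp_{\nu,a}).
\end{equation}
In particular the quotient $L_G(\lambda)$ is generated over $U_\F(H)$ by its highest vector, and so it is simple for $H$. By Proposition \ref{p:irr}, the digits of $\nu\ne0$ lie in $\cD$. Hence the type is $A_{2n-1}^{(2)}$ or $D_{n+1}^{(2)}$.

Let $\theta$ be the highest root of $\g$. It is fixed by $\sigma$. Put $k=\lambda(h_\theta)\ge1$. The element $x_\theta^-\otimes\tau^{k-1}$ is a real root vector of $\hat\g$. At level one, its coroot takes the value $-k+(k-1)=-1$ on the weight of the extremal vector $v\in D(\nu)$. So $x_\theta^+\otimes\tau^{1-k}$ sends $(x_\theta^-\otimes\tau^{k-1})v$ to $\pm v$. Therefore $(x_\theta^-\otimes\tau^{k-1})v$ is not divisible by $p$ in the lattice generated by $v$, and it is nonzero in $D_\F(\nu)$. By \eqref{e:dem} and \eqref{e:one},
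\[
\big(x_\theta^-\otimes(t-a)^{m(k-1)}\big)v=\big(x_\theta^-\otimes(\tau-a^m)^{k-1}\big)v\ne0\quad\text{in }W_\F(\bo_{\lambda,a}).
\]
On the other hand, $(x_\theta^+\otimes t^{-s})^{(k)}(x_\theta^-\otimes t^{s+1})^{(k+1)}v=0$ in this module for all $s\in\Z$. By Garland's identity \cite[Lemma 1.8]{BM}, this says that
\[
\big(x_\theta^-\otimes t^{s+1}(t-a)^k\big)v=0\quad\text{for all }s\in\Z.
\]
Hence $m(k-1)<k$, which forces $k=1$. So $\lambda$ and $\nu$ are fundamental weights. The only fundamental weight in $\cD$ is $\varpi_1$ in type $A_{2n-1}^{(2)}$, and $\varpi_n$ in type $D_{n+1}^{(2)}$.

Conversely, suppose every $\nu_j$ is this weight. Let $\lambda$ be $\omega_1$ or $\omega_n$ accordingly, and put $\bo=\prod_j\bo_{\lambda,a_j}$. As $\lambda$ is minuscule, all weights of $W_\F(\bo_{\lambda,a})$ are conjugate to $\lambda$, so this module is $V_\F(\lambda,a)$. By Corollary \ref{c:all}(b), Proposition \ref{p:irr} and part (a), $W_\F(\bo)^\sigma$ is simple. By Corollary \ref{c:all}(a), it is isomorphic to $W_\F(\bp)$.\qed

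\end{document}
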